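# Accurate filtering of two-dimensional Navier–Stokes flow from O(G^{2/3}) observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blömker, Law, Stuart and Zygalakis proved that the continuous-time 3DVAR filter tracks a periodic two-dimensional Navier–Stokes flow to within the noise level. In terms of the Grashof number $G$, their theorem requires of order $G^2$ observations. Later work requires of order $G$, up to logarithms. We construct a recursive filter that is accurate with $O(G^{2/3})$ fixed linear observations, chosen independently of the force. We show that the exponent $2/3$ is optimal among all estimators whose noise amplification is polynomial in $G$. We also show that the threshold for 3DVAR itself has order exactly $G$.

## 1. Setting and previous results

We work on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ with normalised measure, and scale the viscosity to $1$. Let $\mathcal H$ be the space of mean-zero, divergence-free $L^2$ fields and $\Pi$ the Leray projection. Put $A=-\Delta$ and $B(u,v)=\Pi(u\cdot\nabla v)$. The Biot–Savart operator $K=\nabla^\perp\Delta^{-1}$ recovers a field from its curl. The letters $c,C$ denote positive absolute constants.

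Fix $G\ge2$. A *signal* is a deterministic solution of
$$\partial_tu+Au+B(u,u)=f,\qquad \|f\|_2\le G,\qquad\|\nabla u(0)\|_2\le G .$$
Every trajectory on the global attractor is a signal. Put $\omega=\operatorname{curl}u$ and $g(t)=\|\nabla\omega(t)\|_2$. The enstrophy inequality $\frac d{dt}\|\omega\|_2^2+g^2\le G^2$ gives
$$\|u\|_2\le\|\omega\|_2\le G,\qquad \mathcal E(t):=\sup_{0\le s\le t}\int_s^t(g^2-G^2)\,d\tau\in[0,G^2].\tag{1}$$

We receive $N$ noisy scalar observations
$$dy=Hu\,dt+\sigma\,dW,$$
where $H:\mathcal H\to\mathbb R^N$ is linear and independent of time, and $W$ is a standard Brownian motion. A filter with constant gain, such as 3DVAR or nudging, has the form
$$dm+\big(Am+B(m,m)+D(m-u)\big)dt=f\,dt+\Sigma\,dW.\tag{2}$$

**The theorem to be improved.** In [1], $D=\varpi A^{-2\alpha}\Pi_\lambda$, where $\Pi_\lambda$ projects onto the modes $|k|^2<\lambda$. The operator $\Sigma$ is a Fourier multiplier on those modes, proportional to the noise level. Let $d_k$ be the symbol of $D$ and put
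$$\gamma=\min_{k\ne0}\,(|k|^2+2d_k).$$
The accuracy theorem [1, Theorem 4.3] assumes $\gamma>C\sup_t\|\nabla u\|_2^2$. It concludes that $\mathbb E\|m-u\|_2^2$ decays exponentially to a level $O(\sigma^2)$. To cover all signals, this needs $N\gtrsim G^2$ modes.

**Best previous results.**

- Jones and Titi [2] proved that $CG$ modes, nodes or volume elements are determining.
- Azouani, Olson and Titi [3] proved convergence of nudging with $N$ of order $G$, up to a logarithm. Bessaih, Olson and Titi [4] extended this to white observational noise.
- Later papers treat other observations, gains and noises, for example [5–7]. I know of no accuracy theorem that lowers the exponent $1$.

The attractor of a fixed force has dimension at most $CG^{2/3}(1+\log G)^{1/3}$ [8], and the exponent $2/3$ is attained [9]. Embedding theorems therefore give small sets of determining functionals, and generically even a single nonlinear one [10]. Those functionals are chosen for the given force, and these results give no $O(\sigma^2)$ error bound.

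## 2. New results

Our filter has state $(\zeta,r)$, where $m=K\zeta$ is the velocity estimate and $r\in\mathbb R^N$ is a smoothed innovation:
$$\begin{aligned}
dr&=\beta\,(dy-Hm\,dt-r\,dt),\qquad r(0)=0,\\
a&=\pi\big(m+KR(r)\big),\qquad \pi(v)=v\min\{1,G/\|v\|_2\},\\
\partial_t\zeta&+a\cdot\nabla\zeta-\Delta\zeta=\operatorname{curl}f+\mu R(r).
\end{aligned}\tag{3}$$
There are two essential differences from 3DVAR. The correction $R(r)$ is computed by sparse recovery, and it also corrects the advecting velocity.

**Theorem 1 (accuracy).** There is an absolute constant $C_0\ge1$ with the following property. Let $n\ge C_0G^{2/3}$ be a power of $4$. Then there are

- an operator $H:\mathcal H\to\mathbb R^N$ with $N\le Cn$ and $\|H\|\le1$,
- a Lipschitz map $R:\mathbb R^N\to L^2$ and numbers $0<\mu,\beta\le n^C$,

all depending only on $n$, such that (3) is globally well posed for $m(0)\in\mathcal H\cap H^1$. For every force, signal, initial estimate, $\sigma\ge0$ and $t\ge0$,
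$$\mathbb E\|\nabla(m-u)(t)\|_2^2\le n^Ce^{C\mathcal E(t)/n^2}\Big(e^{-cnt}\|\nabla(m-u)(0)\|_2^2+\sigma^2\Big).\tag{4}$$

Since $\mathcal E\le G^2$, this gives global mean-square accuracy from **$N\le CG^{2/3}$ observations, with no logarithm**. The proof also allows time-dependent forces with $\sup_t\|f\|_2\le G$.

The exponential factor in (4) is at most $e^{CG^{2/3}}$, and it equals $1$ for steady signals. For a general signal it can be made equal to $1$ at most times by overestimating $G$. Indeed, if $\|f\|_2$ and $\|\nabla u(0)\|_2$ are at most $\epsilon G$, then $\int_0^Tg^2\le\epsilon^2G^2(T+1)$. The one-sided maximal inequality then gives $|\{t\le T:\mathcal E(t)>0\}|\le\epsilon^2(T+1)$.

**Theorem 2 (optimality of the exponent).** For large $G$ there are a force and a steady signal $U$ with the following property. Let $H:\mathcal H\to\mathbb R^N$ have $\|H\|\le1$, and let $m_{T,\sigma}$ be any measurable functions of $y|_{[0,T]}$. Suppose that
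$$\mathbb E\|m_{T,\sigma}-u(T)\|_2^2\le\Lambda\big(\|\nabla(u(0)-U)\|_2^2+\sigma^2\big)$$
for all $T,\sigma>0$ and all signals of this force with $\mathcal E(T)=0$. Then $\Lambda\ge c\exp(cG^{2/3}/N)$.

Theorem 1, with $m(0)=U$, achieves $\Lambda=G^C$ with $N\le CG^{2/3}$. By Theorem 2, any estimator achieving such a bound needs $N\ge cG^{2/3}/\log G$.

**Theorem 3 (sharp threshold for 3DVAR).**

(a) For the filter of [1] with $\alpha>0$ and $\lambda<\infty$, the condition $\gamma\ge C_\alpha G$ implies
$$\mathbb E\|\nabla(m-u)(t)\|_2^2\le e^{C_\alpha\mathcal E(t)/\gamma}\Big(e^{-\gamma t/4}\|\nabla(m-u)(0)\|_2^2+\tfrac4\gamma\operatorname{tr}(A\Sigma\Sigma^*)\Big).$$

(b) Let $G$ be large. Let $D=D_1+D_2$, where $D_1:\mathcal H\cap H^1\to\mathcal H$ and $D_2:\mathcal H\to\mathcal H$ are bounded and
$$\operatorname{rank}D_1\le cG,\qquad\langle D_1v,v\rangle\ge-\tfrac12\|\nabla v\|_2^2,\qquad\|D_2\|\le cG .$$
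Then there is a smooth steady signal at which the linearised, noise-free error equation of (2) has an eigenvalue with real part at least $cG$. In particular, even for $\sigma=0$, no bound $\sup_t\|m-u\|_2\le\Lambda\|\nabla(m-u)(0)\|_2$ holds.

Part (b) applies to the filter of [1] whenever $\alpha\ge0$ and $\gamma\le cG$. It also applies to every nonnegative gain of rank at most $cG$, however large its norm. So the departure from constant gain in (3) is needed. Part (a) is a routine variant of the estimates in [2, 4], included to identify the threshold.

The observations in Theorem 1 are smoothed random combinations of local vorticity averages. No claim is made for point sensors or for the lowest Fourier modes.

**Idea of the proof.** We measure the vorticity error in a norm equivalent to $L^1$, which transport preserves. The viscous dissipation of this norm controls the $\ell^{4/5}$ quasinorms of the Haar coefficients of the error. Thus an error that dissipates slowly is nearly sparse, and compressed sensing recovers it.

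## 3. An L¹ energy inequality

Let $E_j$ denote averaging over the dyadic squares of level $j$, that is, of side $2\pi2^{-j}$. Put $Q_j=E_{j+1}-E_j$ and
$$[\xi]=\sup_{j\ge0}2^j\|Q_j\xi\|_{4/5}.$$
This is finite for $\xi\in H^1$. The test function below is of the type used by Boccardo and Gallouët [11] for equations with $L^1$ data.

**Lemma 4.** There are $c_0>0$ and a norm $\rho$, with $\frac12\|\xi\|_1\le\rho(\xi)\le2\|\xi\|_1$, such that the following holds. Let $a\in L^\infty_tH^1$ be divergence free, $F\in L^2_tL^{4/3}$ and $\mu\ge0$. If $\xi\in C_tL^2\cap L^2_tH^1$ solves
$$\partial_t\xi+a\cdot\nabla\xi-\Delta\xi+\mu\xi=F,$$
then $\rho^2=\rho(\xi(t))^2$ is absolutely continuous and
$$(\rho^2)'+c_0[\xi]^2+2\mu\rho^2\le4\rho\|F\|_1 .$$

*Proof.* Let $\Phi(s)=2(\sqrt{1+|s|}-1)^2$. Then
$$\Phi''(s)=(1+|s|)^{-3/2},\qquad|\Phi'|\le2,\qquad|s|-1\le\Phi(s)\le2|s|.$$
Let $\rho$ be the Luxemburg norm, defined for $\xi\neq0$ by $\int\Phi(\xi/\rho)=1$. The bounds on $\Phi$ give the comparison with $\|\xi\|_1$. Put
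$$\theta=\xi/\rho,\qquad I=\int\theta\,\Phi'(\theta),\qquad\mathcal D=\int\Phi''(\theta)|\nabla\theta|^2 .$$
Convexity and $\|\theta\|_1\le2$ give $1\le I\le4$.

By the implicit function theorem, $\rho^2$ is $C^1$ on $L^2$ with gradient $2\rho\,\Phi'(\theta)/I$, extended by $0$ at the origin. This gradient has $H^1$ norm at most $2\|\xi\|_{H^1}$. Since $\partial_t\xi\in L^2_tH^{-1}$, mollification in time justifies the chain rule. The transport term contributes a multiple of $\int a\cdot\nabla\Phi(\theta)=0$. Hence, where $\xi\ne0$,
$$(\rho^2)'=\frac{2\rho}I\Big(-\rho\mathcal D-\mu\rho I+\int F\Phi'(\theta)\Big)\le-\tfrac12\rho^2\mathcal D-2\mu\rho^2+4\rho\|F\|_1 .$$
It remains to prove that $[\theta]\le C\sqrt{\mathcal D}$.

Write $\theta=\Theta(\psi)$, where $\Theta(p)=\operatorname{sgn}(p)((1+|p|)^4-1)$. Then
$$\|\nabla\psi\|_2^2=\mathcal D/16,\qquad\|\psi\|_4^4\le\|\theta\|_1\le2.$$
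Set $\delta_i=\Theta(E_{i+1}\psi)-\Theta(E_i\psi)$. Hölder's inequality with $\frac54=\frac12+\frac34$, followed by Poincaré's inequality on dyadic squares, gives
$$\|\delta_i\|_{4/5}\le4\|Q_i\psi\|_2\,\big\|1+|E_i\psi|+|E_{i+1}\psi|\big\|_4^3\le C2^{-i}\sqrt{\mathcal D}.$$
We have $\Theta(E_i\psi)\to\theta$ in $L^1$ and $Q_j\Theta(E_j\psi)=0$. Therefore $Q_j\theta=\sum_{i\ge j}Q_j\delta_i$.

If $\delta$ is constant on squares of level $l\ge k$, subadditivity of $t\mapsto t^{4/5}$ gives
$$\|E_k\delta\|_{4/5}^{4/5}\le4^{(l-k)/5}\|\delta\|_{4/5}^{4/5}.$$
Apply this with $l=i+1$ and $k=j,j+1$:
$$\|Q_j\theta\|_{4/5}^{4/5}\le C\sum_{i\ge j}2^{2(i-j)/5}\big(2^{-i}\sqrt{\mathcal D}\big)^{4/5}\le C\big(2^{-j}\sqrt{\mathcal D}\big)^{4/5}.\qquad\square$$

## 4. The observations and the decoder

For vectors, $|\cdot|_p$ is the $\ell^p$ quasinorm and $|\cdot|=|\cdot|_2$. We use the existence of restricted isometries [12, 13]:

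> For $1\le s\le d$ there is a matrix $M$ with $d$ columns and at most $Cs\log(ed/s)$ rows such that $\big||Mx|^2-|x|^2\big|\le\frac16|x|^2$ whenever $x$ has at most $6s$ nonzero entries.

Normalised Gaussian matrices have this property with high probability. The next lemma adapts the thresholding argument of Blumensath and Davies [14] to give a Lipschitz decoder.

**Lemma 5.** Let $s\le d/3$ and let $M$ be as above. There is a Lipschitz map $\mathsf R$ such that, for all $x$ and $\eta$, the vector $\hat x=\mathsf R(Mx+\eta)$ satisfies
$$|x-\hat x|+s^{-1/2}|x-\hat x|_1\le C\big(s^{-3/4}|x|_{4/5}+|\eta|\big).$$

*Proof.* Let $t(b)$ be the $(2s+1)$-st largest of the numbers $|b_i|$, and put
$$T(b)_i=\operatorname{sgn}(b_i)(|b_i|-t(b))_+.$$
The map $T$ is Lipschitz and its values are $2s$-sparse. Given data $w$, set
$$x^0=0,\qquad x^{k+1}=T\big(x^k+M^{\mathsf T}(w-Mx^k)\big),\qquad\mathsf R(w)=x^{\lceil\log_2s\rceil}.$$

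Let $S$ index the $s$ largest entries of $x$. The $k$-th largest entry has modulus at most $k^{-5/4}|x|_{4/5}$. Splitting the remaining entries, in decreasing order, into blocks of size $s$ gives
$$|x-x_S|+s^{-1/2}|x-x_S|_1+|M(x-x_S)|\le Cs^{-3/4}|x|_{4/5}.\tag{5}$$

Write $w=Mx+\eta=Mx_S+\eta'$ and $b=x^k+M^{\mathsf T}(w-Mx^k)$. Let $Z$ be the union of $S$ and the indices of the $2s+1$ largest entries of $b$. At least $s+1$ of the latter lie outside $S$, so $\sqrt{s+1}\,t(b)\le|(b-x_S)_Z|$. Thus
$$|T(b)-x_S|\le|(b-x_S)_Z|+\sqrt{3s+1}\,t(b)\le3|(b-x_S)_Z|.$$
Now $b-x_S=(I-M^{\mathsf T}M)(x^k-x_S)+M^{\mathsf T}\eta'$, and $|Z\cup\operatorname{supp}x^k|\le6s$. The restricted isometry property gives
$$|x^{k+1}-x_S|\le\tfrac12|x^k-x_S|+6|\eta'|.$$
Hence $|\hat x-x_S|\le s^{-1}|x|_{4/5}+12|\eta'|$. Since $\hat x-x_S$ is $3s$-sparse, (5) completes the proof. $\square$

In the rest of this section and in the next, $n=4^J\ge4$. The letter $P$ denotes a number in $[1,n^C]$ that depends only on $n$ and may change from line to line.

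**Lemma 6.** There are $H:\mathcal H\to\mathbb R^N$, with $N\le Cn$ and $\|H\|\le1$, and a Lipschitz map $R$ into the mean-zero functions in $L^2$, with the following properties.

(i) $HK\xi=(\int\xi\varphi_l)_{l\le N}$ with $\|\varphi_l\|_{C^2}\le P$, and $\|R(w)\|_2\le P|w|$.

(ii) For mean-zero $\xi\in H^1$ and $\eta\in\mathbb R^N$, the error $\varepsilon=\xi-R(HK\xi+\eta)$ satisfies
$$\|\varepsilon\|_1+\sqrt n\,\|K\varepsilon\|_2\le Cn^{-1/2}[\xi]+P|\eta|.\tag{6}$$

*Proof.* We distribute the measurements over dyadic levels, as in the theory of widths of Sobolev classes [15].

The range of $Q_j$ has an orthonormal Haar basis of $3\cdot4^j$ functions. Each has modulus $2^j$ on one square of level $j$ and vanishes elsewhere. If $h$ in this range has coefficient vector $x$, then
$$\|h\|_p\asymp2^{j(1-2/p)}|x|_p\quad(p=\tfrac45,1,\tfrac54),\qquad\|Kh\|_2\le C2^{-j}|x|.\tag{7}$$
The last bound follows from $E_jh=0$, duality and Poincaré's inequality. In particular, the coefficient vector $x^{(j)}$ of $Q_j\xi$ satisfies
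$$|x^{(j)}|_{4/5}\le C2^{j/2}[\xi].\tag{8}$$

We first define preliminary measurements $H^0\xi$ and a decoder $R^0$, level by level.

*Levels $j<J$.* Measure all $n-1$ coefficients and use the measured values. These levels contribute at most $2\sqrt n\,|\eta|$ to the left side of (6).

*Levels $j=J+i$ with $0\le i<3J$.* Apply Lemma 5 to $x^{(j)}$ with $s=\lceil n2^{-i/2}\rceil\le n$. This uses at most $Cn2^{-i/2}(1+i)$ measurements, hence $Cn$ in total. By (7) and (8), level $j$ contributes at most
$$C2^{-j}\sqrt n\,\big(s^{-3/4}2^{j/2}[\xi]+|\eta|\big)\le C2^{-i/8}\big(n^{-1/2}[\xi]+|\eta|\big).$$

*Levels $j\ge4J$.* Measure nothing and return zero. Since $|x|\le|x|_1\le|x|_{4/5}$, these levels contribute at most
$$C\sqrt n\sum_{j\ge4J}2^{-j/2}[\xi]\le Cn^{-1/2}[\xi].$$

Thus $\xi-R^0(H^0\xi+\eta)$ satisfies (6) with noise term $C\sqrt n\,|\eta|$. Lemma 5 with $x=0$ gives $\|R^0(w)\|_2\le C|w|$.

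It remains to smooth and normalise the measurements. By (7) and (8),
$$\|\xi\|_{5/4}\le C\sum_j2^{-j/10}[\xi]\le C[\xi].$$
Each row of $H^0$ is integration against a function that is bounded by $P$ and constant on squares of level $4J$. Mollifying such a function at scale $\epsilon$ changes it by at most $P\epsilon^{1/5}$ in $L^5$. For a suitable $\epsilon=n^{-C}$, the mollified operator $H^1$ therefore satisfies $|H^1\xi-H^0\xi|\le n^{-1}[\xi]$. Treating this difference as additional noise preserves (6).

Finally put $Hv=P_0^{-1}H^1\operatorname{curl}v$ and $R(w)=R^0(P_0w)$, where $P_0=n^C$ is large enough that $\|H\|\le1$. $\square$

## 5. Proof of Theorem 1

Take $H$ and $R$ from Lemma 6. Note that $G\le n^{3/2}$.

**Well-posedness.** Substituting $r=\tilde r+\beta\sigma W$ turns (3) into a deterministic system for each continuous path $W$. Since $\operatorname{div}a=0$, the quantity $X=\|\zeta\|_2^2+|\tilde r|^2$ satisfies
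$$X'+\|\nabla\zeta\|_2^2\le C'(1+|W|^2+X),$$
where $C'$ depends on the parameters. Galerkin approximation and the Aubin–Lions lemma give a global solution with $\zeta\in C_tL^2\cap L^2_{t,\rm loc}H^1$.

The map $(\zeta,r)\mapsto a$ is Lipschitz from bounded sets of $L^2\times\mathbb R^N$ to $H^1$. In the energy estimate for the difference of two solutions, the transport term is therefore bounded by
$$\|\delta a\|_4\|\nabla\zeta\|_2\|\delta\zeta\|_4\le\tfrac12\|\nabla\delta\zeta\|_2^2+C''\|\nabla\zeta\|_2^2\big(\|\delta\zeta\|_2^2+|\delta r|^2\big).$$
Gronwall's lemma gives uniqueness and continuous dependence on $W$. In particular, the solution is adapted.

**Error equations.** Put
$$\xi=\omega-\zeta,\qquad\eta=r-HK\xi,\qquad\varepsilon=\xi-R(r).$$
Then (6) applies to $\varepsilon$, and
$$\partial_t\xi+a\cdot\nabla\xi-\Delta\xi+\mu\xi=F:=\mu\varepsilon-(u-a)\cdot\nabla\omega,\tag{9}$$
$$d\eta=-\beta\eta\,dt-HK\partial_t\xi\,dt+\beta\sigma\,dW.\tag{10}$$

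We have $a=\pi(u-K\varepsilon)$, and $\pi$ is the projection onto an $L^2$ ball containing $u$. Also $u-a=(1-\vartheta)u+\vartheta K\varepsilon$ for some $\vartheta\in(0,1]$ with $1-\vartheta\le\|K\varepsilon\|_2/G$. Together with (1), these two facts give
$$\|u-a\|_2\le\|K\varepsilon\|_2,\qquad\|\nabla(u-a)\|_2\le2\|\varepsilon\|_2.\tag{11}$$

**Step 1: the $L^1$ estimate.** By (11) and (6),
$$\|F\|_1\le\mu\|\varepsilon\|_1+g\|K\varepsilon\|_2\le\Big(\frac\mu{\sqrt n}+\frac gn\Big)\big(C[\xi]+P|\eta|\big).$$
Lemma 4 and Young's inequality give, with an absolute constant $C_1\ge1$,
$$(\rho^2)'+2\mu\rho^2\le C_1\Big(\frac{\mu^2}n+\frac{g^2}{n^2}\Big)\rho^2+P|\eta|^2 .$$
Choose $\mu=n/C_1$. Then
$$(\rho^2)'+\mu\rho^2\le C_1n^{-2}g^2\rho^2+P|\eta|^2.\tag{12}$$
The damping has order $n$, while the mean growth rate has order $G^2/n^2$. This is the source of the exponent $2/3$.

**Step 2: the $L^2$ norm and the innovation.** Let $Y=\|\xi\|_2^2+|\eta|^2$. Lemma 6(i) gives $\|R(r)\|_2^2+\|\varepsilon\|_2^2\le PY$. Rewrite (9) as
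$$\partial_t\xi=\Delta\xi-\operatorname{div}\big(a\xi+(u-a)\omega\big)-\mu R(r).$$
Test this equation with $\xi$. Ladyzhenskaya's inequality gives $\|\omega\|_4^2\le CGg$, and (11) gives $\|u-a\|_4^2\le PY$. Hence
$$(\|\xi\|_2^2)'+\|\nabla\xi\|_2^2\le P(1+g)Y.$$
Next test it with the $\varphi_l$. Since $\|a\|_2\le G$ and $\|\omega\|_2\le G$, we get $|HK\partial_t\xi|\le P\sqrt Y$.

Apply Itô's formula to (10), add the two estimates, and add $\mu Y\,dt$ to both sides:
$$dY+\big(\|\nabla\xi\|_2^2+2\beta|\eta|^2+\mu Y\big)dt\le\big(P(1+g)Y+N\beta^2\sigma^2\big)dt+2\beta\sigma\,\eta\cdot dW.\tag{13}$$
Nash's inequality $\|\xi\|_2^2\le C\rho\|\nabla\xi\|_2$ and Young's inequality give
$$P(1+g)Y\le\|\nabla\xi\|_2^2+P_*(1+g^2)\rho^2+(P_*+n^{-2}g^2)|\eta|^2.\tag{14}$$
Here $P_*\le n^C$ does not depend on $\beta$. We take it at least as large as the constant $P$ in (12).

**Step 3: conclusion.** Put
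$$\kappa=\frac{\min\{\mu/2,\,n^{-2}\}}{P_*},\qquad2\beta=P_*(1+\kappa^{-1}),\qquad\mathcal V=\rho^2+\kappa Y.$$
Combining (12)–(14) gives
$$d\mathcal V+\Big(\frac\mu2-\frac{2C_1g^2}{n^2}\Big)\mathcal V\,dt\le P\sigma^2dt+2\kappa\beta\sigma\,\eta\cdot dW .$$
Choose $C_0$ so that $n^3\ge8C_1^2G^2$. Then, for $s\le t$,
$$\int_s^t\Big(\frac\mu2-\frac{2C_1g^2}{n^2}\Big)d\tau\ge\frac\mu4(t-s)-\frac{2C_1\mathcal E(t)}{n^2}.$$
Multiply by the integrating factor, which is deterministic. Localising the stochastic integral and using Fatou's lemma, we obtain
$$\mathbb E\mathcal V(t)\le e^{2C_1\mathcal E(t)/n^2}\big(e^{-\mu t/4}\mathcal V(0)+P\sigma^2\big).$$
Finally, $\|\nabla(m-u)\|_2^2=\|\xi\|_2^2\le\mathcal V/\kappa$ and $\mathcal V(0)\le P\|\xi(0)\|_2^2$. This proves (4). $\square$

## 6. Proof of Theorem 2

**Many unstable modes with comparable growth rates.** We use the continued fractions of Meshalkin and Sinai [16], as Liu did in [9]. We need bounds on the growth rates, so we give the argument.

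Let $a_0$ be a large absolute constant, and put
$$k=\lfloor(G/a_0)^{1/3}\rfloor,\qquad U=(a_0k\sin kx_2,\,0),\qquad f=k^2U.$$
Then $U$ is steady and $\|\nabla U\|_2\le\|AU\|_2=\|f\|_2<G$. The linearised vorticity operator is $\Delta-U_1\partial_1(1+k^2\Delta^{-1})$.

Take $p,q\in k^{-1}\mathbb Z$ with $\frac12\le p\le\frac23$ and $0\le q\le\frac1{10}$. Put $\nu_j=p^2+(q+j)^2$ and $b_j=1-1/\nu_j$. Then $-3\le b_0\le-1$, and $\frac1{20}\le b_j\le1$ for $j\ne0$. The function
$$\sum_{j\in\mathbb Z}\frac{h_j}{b_j}\,e^{ik(px_1+(q+j)x_2)}$$
is an eigenfunction with eigenvalue $k^2\lambda$ provided that
$$\alpha_jh_j=h_{j+1}-h_{j-1},\qquad\alpha_j=\frac{2(\lambda+\nu_j)}{a_0\,p\,b_j}.$$

For $\lambda\ge1$ and $j\ge1$, define positive continued fractions by $t_{\pm j}=1/(\alpha_{\pm j}+t_{\pm(j+1)})$. They converge and are continuous in $\lambda$, because $\alpha_{\pm j}\ge cj^2$. Set
$$h_0=1,\qquad h_j=-t_jh_{j-1},\qquad h_{-j}=t_{-j}h_{-j+1}.$$
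This sequence decays faster than exponentially and solves the recurrence for $j\ne0$. The equation at $j=0$ is $|\alpha_0|=t_1+t_{-1}$.

At $\lambda=1$, for $a_0$ large,
$$|\alpha_0|/t_1\le|\alpha_0|\alpha_1+|\alpha_0|/\alpha_2\le Ca_0^{-2}+\tfrac3{10}<1.$$
Fix such an $a_0$. We also have $|\alpha_0|\ge c\lambda$ and $t_{\pm1}\le C/\lambda$. By continuity there is a root $\lambda\in[1,C]$.

For different pairs $(p,q)$, the real parts of these eigenfunctions have disjoint Fourier supports. Let $\mathcal L$ be the linearised operator on velocities. By the pigeonhole principle, $\mathcal L$ has $M\ge cG^{2/3}$ smooth, real, orthonormal eigenfunctions with eigenvalues in one interval $[\lambda_*,\frac54\lambda_*]$, where $\lambda_*\ge1$. We restrict $\mathcal L$ to their span.

**An almost invisible perturbation.** Let $l=\lceil M/N\rceil-1$, so that $lN<M$. The span contains a unit vector $w$ with $H(\mathcal L-\lambda_*)^jw=0$ for $0\le j<l$. Taylor's formula gives, for $t\ge0$,
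$$|He^{-t\mathcal L}w|\le e^{-\lambda_*t}\frac{(\lambda_*t/4)^l}{l!}\le2^{-l}e^{-\lambda_*t/2}.$$
Hence $\int_0^\infty|He^{-t\mathcal L}w|^2dt\le4^{-l}$.

**Le Cam's two-point argument.** Fix $T$, and let $u$ start from $U+2^l\sigma e^{-T\mathcal L}w$. As $\sigma\to0$, smooth dependence on the initial data gives
$$u(t)=U+2^l\sigma e^{(t-T)\mathcal L}w+O(\sigma^2)\quad\text{in }C([0,T];H^2).$$
For small $\sigma$, both $u$ and $U$ are therefore signals with $\mathcal E(T)=0$.

By the Cameron–Martin formula, the relative entropy between the two laws of the data is
$$\frac1{2\sigma^2}\int_0^T|H(u-U)|^2dt\le\tfrac12+o(1).$$
By Pinsker's inequality, their total variation distance $\mathrm{TV}$ is at most $\frac12+o(1)$. The two mean-square errors of any estimator therefore sum to at least
$$\tfrac12\|u(T)-U\|_2^2\,(1-\mathrm{TV})\ge\big(\tfrac14-o(1)\big)4^l\sigma^2.$$
By hypothesis, the sum is at most $\Lambda\sigma^2(2+4^l\|\nabla e^{-T\mathcal L}w\|_2^2)$. Let $\sigma\to0$ and then $T\to\infty$. We obtain $\Lambda\ge4^l/8\ge4^{M/N}/32$. $\square$

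## 7. Proof of Theorem 3

### Part (a)

Let $v=m-u$ and $\xi=\operatorname{curl}v$. Then
$$d\xi+(m\cdot\nabla\xi+v\cdot\nabla\omega-\Delta\xi+D\xi)\,dt=\operatorname{curl}\Sigma\,dW.$$
Put
$$\mathcal Q=\sum_{k\ne0}(|k|^2+d_k)|\xi_k|^2\ge\tfrac\gamma2\|\xi\|_2^2,\qquad S=\sum_{k\ne0}\frac1{|k|^2(|k|^2+d_k)}.$$
By Cauchy–Schwarz, $\|v\|_\infty^2\le S\mathcal Q$. Hence $2|\int\xi\,v\cdot\nabla\omega|\le\mathcal Q+Sg^2\|\xi\|_2^2$, and Itô's formula gives
$$\tfrac d{dt}\mathbb E\|\xi\|_2^2+(\tfrac\gamma2-Sg^2)\,\mathbb E\|\xi\|_2^2\le\operatorname{tr}(A\Sigma\Sigma^*).$$

Choose a mode $k_1$ with $\gamma/8\le|k_1|^2\le\gamma/2$. Then $d_{k_1}\ge\gamma/4$, so $d_k\ge\frac\gamma4(|k_1|/|k|)^{4\alpha}$ for $|k|\le|k_1|$. Splitting the sum $S$ at $|k_1|$ gives $S\le C_\alpha/\gamma$. Thus $SG^2\le\gamma/4$ when $\gamma/G$ is large enough. Gronwall's lemma and (1) finish the proof.

### Part (b)

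We place a small unstable vortex at a location where the gain has little effect. We use the following form of Rouché's theorem twice.

**(R)** Let $T(z)$ be an analytic family of compact operators on $\operatorname{Re}z>0$, with $\|T(z)\|\to0$ as $z\to+\infty$. Suppose that $I+T(z_0)$ is not injective. Then there are a closed disc $O$ about $z_0$ in this half-plane and $\epsilon>0$ with the following property. If $\tilde T$ is compact and analytic near $O$, and $\sup_O\|\tilde T-T\|\le\epsilon$, then $I+\tilde T(z)$ is not injective for some $z\in O$.

To prove (R), use the analytic Fredholm theorem to choose $O$ with $\|(I+T)^{-1}\|\le b<\infty$ on $\partial O$. Take $\epsilon=1/(3b)$. If $I+\tilde T$ were invertible throughout $O$, the maximum principle would give $\|(I+\tilde T(z_0))^{-1}\|\le3b/2$. Then $I+T(z_0)$ would be invertible, a contradiction.

**Step 1: an unstable vortex in the plane.** We use Vishik's theorem in the compactly supported form of Albritton, Brué and Colombo [17, Theorem 2.1 and Proposition 2.2]:

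> There are $\ell\ge2$ and a smooth, compactly supported field $\bar u=\chi(|x|)x^\perp$, with vorticity $\bar\omega$, such that $-\bar u\cdot\nabla-\mathcal K$ has an eigenvalue with positive real part on the $\ell$-fold rotationally symmetric functions in $L^2(\mathbb R^2)$. Here $\mathcal K\xi=K\xi\cdot\nabla\bar\omega$ is compact on that space.

For $\nu\ge0$, the resolvent $(z+\bar u\cdot\nabla-\nu\Delta)^{-1}$ has norm at most $1/\operatorname{Re}z$. As $\nu\to0$ it converges strongly to its value at $\nu=0$, locally uniformly in $z$, because test functions form a core for $\bar u\cdot\nabla$. Its product with $\mathcal K$ therefore converges in norm. By (R), there are $\nu>0$, $\operatorname{Re}z>0$ and $\xi\ne0$ with
$$(z-\nu\Delta)\xi=-\operatorname{div}(\bar u\xi+\bar\omega K\xi).$$
The field in brackets lies in $L^2$. Hence $\xi\in\dot H^{-1}$ and $w=K\xi\in H^1$.

Put $V=\bar u/\nu$, $z_0=z/\nu$ and $\mathcal Mw=V\otimes w+w\otimes V$. Then
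$$w+(z_0-\Delta)^{-1}\Pi\operatorname{div}\mathcal Mw=0.$$
Let $\mathsf B$ be a ball containing the support of $V$. The equation shows that $w$ does not vanish identically on $\mathsf B$. So the family
$$T(z)=1_{\mathsf B}(z-\Delta)^{-1}\Pi\operatorname{div}\mathcal M\quad\text{on }L^2(\mathsf B)$$
satisfies the hypotheses of (R). Fix the resulting $O$ and $\epsilon$, and a slightly larger closed disc $O'$ in the half-plane.

**Step 2: choice of location.** For large $L$, the field $u=LV(L(x-x_0))$ is a steady solution on $\mathbb T^2$ with force $f=Au+B(u,u)$. Both $\|f\|_2$ and $\|\nabla u\|_2$ are at most $C_2L^2$. Take $L^2=G/C_2$, so that $u$ is a signal for every $x_0$.

Rescale to the torus of side $2\pi L$, with Lebesgue measure, dividing all operators by $L^2$. The lower bound on $D_1$ is unchanged. The other hypotheses become
$$\operatorname{rank}D_1\le\delta L^2,\qquad\|D_2\|\le\delta,\qquad\delta=cC_2.$$
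For $z\in O'$ and small $\delta$, the operators $z+A$, $z+A+D_1$ and $z+A+D$ are coercive on $H^1$, uniformly in $L$. Hence
$$\mathcal R_D(z)=(z+A+D)^{-1}\Pi\operatorname{div}$$
is bounded on $L^2$ by an absolute constant, and so are $\mathcal R_{D_1}$ and $\mathcal R_0$. We compare these operators in three steps.

1. The resolvent identity gives $\|\mathcal R_D-\mathcal R_{D_1}\|\le C\delta$.

2. The operator $\mathcal F=\mathcal R_{D_1}-\mathcal R_0$ has rank at most $\delta L^2$, so $\|\mathcal F\|_{\rm HS}^2\le C\delta L^2$. The torus contains at least $L^2/C$ disjoint translates of $\mathsf B$. For one of them, say $\mathsf B'$,
$$\int_{\partial O'}\|1_{\mathsf B'}\mathcal F(z)\|_{\rm HS}^2\,|dz|\le C\delta.$$
Cauchy's formula gives $\sup_O\|1_{\mathsf B'}\mathcal F\|\le C\sqrt\delta$. Centre the vortex there, and translate coordinates so that $\mathsf B'=\mathsf B$.

3. The planar kernel of $(z-\Delta)^{-1}\Pi\operatorname{div}$ is integrable and is $O(|x|^{-3})$ at infinity, uniformly on $O$. This follows from the identity $z\Delta^{-1}(z-\Delta)^{-1}=\Delta^{-1}+(z-\Delta)^{-1}$. The kernel of $\mathcal R_0$ is its periodisation. Hence $\|1_{\mathsf B}\mathcal R_0\mathcal M-T\|\le CL^{-3}$.

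For small $c$ and large $G$, we conclude that $\sup_O\|1_{\mathsf B}\mathcal R_D\mathcal M-T\|\le\epsilon$. By (R), there are $z\in O$ and $w\ne0$ with $w=-1_{\mathsf B}\mathcal R_D(z)\mathcal Mw$. The field $v=-\mathcal R_D(z)\mathcal Mw$ agrees with $w$ on $\mathsf B$, so it is nonzero and solves
$$(z+A+D)v+B(V,v)+B(v,V)=0.$$
Scaling back gives the eigenvalue $L^2z$, whose real part is at least a constant times $G$.

A bound $\sup_t\|m-u\|_2\le\Lambda\|\nabla(m-u)(0)\|_2$ could be differentiated at $m(0)=u$. It would bound the linearised evolution, contradicting this eigenvalue.

Finally, consider the filter of [1] with $\alpha\ge0$, and let $k_0$ attain the minimum defining $\gamma$. Take $D_1$ to be the part of $D$ on the modes $|k|<|k_0|$. Then $D_1\ge0$ and $\operatorname{rank}D_1\le C\gamma$. Since $d_k$ is nonincreasing in $|k|$, we also have $\|D_2\|\le d_{k_0}\le\gamma/2$. The hypotheses of (b) therefore hold when $\gamma/G$ is small enough. $\square$

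## References

1. D. Blömker, K. Law, A. Stuart, K. Zygalakis, *Accuracy and stability of the continuous-time 3DVAR filter for the Navier–Stokes equation*, arXiv:1210.1594.
2. D. Jones, E. Titi, *Upper bounds on the number of determining modes, nodes, and volume elements for the Navier–Stokes equations*, Indiana Univ. Math. J. 42 (1993).
3. A. Azouani, E. Olson, E. Titi, *Continuous data assimilation using general interpolant observables*, arXiv:1304.0997.
4. H. Bessaih, E. Olson, E. Titi, *Continuous data assimilation with stochastically noisy data*, arXiv:1406.1533.
5. A. Biswas, M. Branicki, *A unified framework for the analysis of accuracy and stability of a class of approximate Gaussian filters for the Navier–Stokes equations*, arXiv:2402.14078.
6. S. Zhuk, M. Zayats, E. Fridman, *Detectability and global observer design for 2D Navier–Stokes equations with uncertain inputs*, arXiv:2110.07738.
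7. J. Bröcker, G. Del Sarto, M. Hieber, F. Palma, T. Zöchling, *Continuous data assimilation for semilinear parabolic equations with multiplicative observation noise*, arXiv:2605.10322.
8. P. Constantin, C. Foias, R. Temam, *On the dimension of the attractors in two-dimensional turbulence*, Physica D 30 (1988).
9. V. X. Liu, *A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier–Stokes equations*, Comm. Math. Phys. 158 (1993).
10. V. Kalantarov, A. Kostianko, S. Zelik, *Determining functionals and finite-dimensional reduction for dissipative PDEs revisited*, arXiv:2111.04125.
11. L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989).
12. E. Candès, T. Tao, *Decoding by linear programming*, IEEE Trans. Inform. Theory 51 (2005).
13. R. Baraniuk, M. Davenport, R. DeVore, M. Wakin, *A simple proof of the restricted isometry property for random matrices*, Constr. Approx. 28 (2008).
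14. T. Blumensath, M. Davies, *Iterative hard thresholding for compressed sensing*, Appl. Comput. Harmon. Anal. 27 (2009).
15. B. Kashin, *Diameters of some finite-dimensional sets and classes of smooth functions*, Math. USSR Izv. 11 (1977).
16. L. Meshalkin, Ya. Sinai, *Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid*, J. Appl. Math. Mech. 25 (1961).
17. D. Albritton, E. Brué, M. Colombo, *Non-uniqueness of Leray solutions of the forced Navier–Stokes equations*, Ann. of Math. 196 (2022), arXiv:2112.03116.
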